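\documentclass[12pt,leqno]{article}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\def\F{\mathbb{F}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cS{\mathcal{S}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\numberwithin{equation}{section}

\title{Skew-symmetric Toeplitz band matrices\\ classify Powers shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
A nondegenerate infinite skew-symmetric Toeplitz matrix over the field
with $p$ elements defines a shift of index $p$ on the hyperfinite
$\mathrm{II}_1$ factor. For $p=2$ these are the binary shifts of Powers.
For every prime $p$, we classify these shifts up to cocycle conjugacy.
This is the problem that led Powers and Price to study nullity sequences
of Toeplitz matrices. The complete invariant is a skew-symmetric Toeplitz
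band matrix, given by an explicit formula and taken up to a square scalar.
In particular, the binary shifts of commutant index $k+1$ form exactly
$2^{k-1}$ classes, and the uncountably many binary shifts of infinite
commutant index form a single class.
\end{abstract}

\section{Introduction}

Fix a prime $p$, let $\F$ be the field with $p$ elements, and let
$a=(a_1,a_2,\dots)$ be a sequence in $\F$. Write $A_n(a)$ for the
$n\times n$ skew-symmetric Toeplitz matrix with zero diagonal whose
$j$-th superdiagonal is filled with $a_j$. Thus
\[
A_4(a)=\left[\begin{array}{cccc}
0&a_1&a_2&a_3\\
-a_1&0&a_1&a_2\\
-a_2&-a_1&0&a_1\\
-a_3&-a_2&-a_1&0
\end{array}\right].
\]
We call $a$ a \emph{band sequence of width $k$} if $a_k\ne0$ and $a_j=0$
for all $j>k$. We call $a$ \emph{admissible} if the infinite matrix
$A_\infty(a)$ has no nonzero null vector of finite support.

Evans, Greene and Van Veen \cite{EGV} found the nullities $N(n,k)$ of the
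real matrices of this shape for the band sequence consisting of $k$ ones.
Nullity sequences of Toeplitz matrices over finite fields were studied by
Price and Wortham \cite{PW}. This line of work goes back to Powers and
Price \cite{PP}, who used the nullities of $A_n(a)$ to attack the
following problem.

Put $\zeta=e^{2\pi i/p}$, and consider unitaries $u_0,u_1,\dots$ subject to
\begin{equation}\label{eq:rel}
u_i^p=1,\qquad u_iu_j=\zeta^{a_{j-i}}u_ju_i\quad(i<j).
\end{equation}
Let $R_a$ be the von Neumann algebra that they generate with respect to
the trace vanishing on all nonscalar words. For admissible $a$, this is
the hyperfinite $\mathrm{II}_1$ factor. The \emph{Powers shift} $\sigma_a$
is the endomorphism of $R_a$ given by $\sigma_a(u_i)=u_{i+1}$. It was
introduced for $p=2$ by Powers \cite{Po}, under the name binary shift, and
for general $p$ in \cite{Ch,BY1}. Two shifts $\sigma_a$ and
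$\sigma_{\tilde a}$ are \emph{cocycle conjugate} (or outer conjugate) if
\begin{equation}\label{eq:cc}
\theta\,\sigma_a\,\theta^{-1}=\Ad(u)\,\sigma_{\tilde a}
\end{equation}
for some isomorphism $\theta:R_a\to R_{\tilde a}$ and some unitary
$u\in R_{\tilde a}$, where $\Ad(u)(x)=uxu^*$. They are \emph{conjugate} if
one can take $u=1$. Powers showed that distinct sequences give
nonconjugate binary shifts. The problem, which originates in \cite{Po}, is
to find the cocycle conjugacy classes. We solve it for every prime $p$.

The answer is expressed by a second sequence $b=b(a)$. If $a$ is not
eventually periodic, put $b=0$. Otherwise write
$\sum_{j\ge1}a_jz^j=P(z)/Q(z)$ in lowest terms with $Q(0)=1$, and define
$b$ by
\begin{equation}\label{eq:band}
B(z):=P(z)Q(1/z)-P(1/z)Q(z)=\sum_{j\ge1}b_j(z^j-z^{-j}).
\end{equation}
Our main result, Theorem \ref{thm:main}, states that for admissible $a$ and
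$\tilde a$, \emph{the shifts $\sigma_a$ and $\sigma_{\tilde a}$ are cocycle
conjugate if and only if $b(\tilde a)=c^2b(a)$ for some nonzero
$c\in\F$.} For example, when $p=2$, the sequence $(0,1,1,1,\dots)$ has
$P=z^2$ and $Q=1+z$, so it lies in the class of the band sequence
$(1,1,0,0,\dots)$. The Thue--Morse sequence and the indicator sequence of
the primes both have $b=0$, so they lie in one class.

The ``only if'' half of the theorem is essentially due to Bures and Yin
\cite{BY2}, whose derived shift is the shift with sequence $b$ when
$b\ne0$. The new assertion is the converse. Price \cite{Pr2} proved it for
$p=2$ and $b=(1,0,0,\dots)$, following partial results in \cite{PP}. He
later showed that every binary shift is cocycle conjugate to infinitely
many others \cite{Pr3}. To our knowledge, the converse was not known for
any other $b$, and it was not known whether the number of classes is
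countable.

In Section 2, we regard the Toeplitz matrix as an alternating form on
Laurent polynomials, and we recover $b$ from the orthogonal complement of
the ordinary polynomials. Section 3 constructs a congruence between any
two forms with the same $b$. In Section 4, this congruence is used to
place the two shifts on one algebra, generated by $u_i$ for all
$i\in\mathbb Z$. There each shift is a limit of perturbations of the other
by unitaries involving only the $u_i$ with $i\ge0$.

Section 5 converts this approximate relation into an exact one. We use the
stability argument of Connes \cite{Co} and the intertwining argument of
Evans and Kishimoto \cite{EK}. Both were designed for automorphisms, and
the role of Sections 3 and 4 is to make them applicable to shifts, which
are not surjective. Full proofs are included. Related techniques classify
actions of amenable tensor categories \cite{To}, but we make no use of
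that theory.

The classification is proved in Section 6. In Section 7, we count the
classes and give examples. Section 8 returns to nullities. It shows that
the numbers $N(n,k)$ of \cite{EGV} occur as cocycle conjugacy invariants
for every $p$, whereas the nullities of $A_n(a)$ can be bounded for one
member of a class and unbounded for another.

\section{The band matrix $A_n(b)$}

Put $a_0=0$ and $a_{-j}=-a_j$. Let
\[
L=\F[z,z^{-1}],\qquad V=\F[z],\qquad
\alpha=\sum_{j\in\mathbb Z}a_jz^j .
\]
A bar denotes the substitution $z\mapsto1/z$, the symbol $[z^0]$ denotes
the constant term, and $\deg$ denotes the largest exponent that occurs.
Define an alternating form on $L$ by
\[
\la x,y\ra=[z^0]\,(x\bar y\alpha),\qquad\mbox{so that}\quad
\la z^i,z^j\ra=a_{j-i}.
\]
Multiplication by $z$ preserves this form. Orthogonal complements are
always taken in $L$, and we set
\[
D=V^\perp .
\]
The sequence $a$ is admissible exactly when $D\cap V=0$.

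When $a$ is not eventually periodic, we put $Q=1$. In all cases, define
\[
\pi:L\to\F((z))/\F[[z]],\qquad \pi(x)=x/Q \bmod \F[[z]].
\]
Since $Q$ is a unit of $\F[[z]]$, the map $\pi$ is onto and has kernel
$V$. Moreover $\pi(zx)=z\pi(x)$. The first lemma recasts computations of
Price \cite{Pr1} and of Bures and Yin \cite{BY2}.

\begin{lem}\label{lem:D}
If $a$ is not eventually periodic, then $D=0$. If $a$ is eventually
periodic and $b=0$, then $a$ is not admissible. If $b$ has width $k$, then
$a$ is admissible,
\begin{equation}\label{eq:D}
D=\{Qy:\ y\in L,\ \deg y<-k\},\qquad \la z^iQ,z^jQ\ra=b_{j-i}\quad(i<j),
\end{equation}
and
\begin{equation}\label{eq:pair}
\la Qy,x\ra=[z^0]\,\bigl(yB\,\overline{\pi(x)}\bigr)
\qquad(Qy\in D,\ x\in L).
\end{equation}
\end{lem}

\begin{proof}
Let $f=\sum_{j\ge1}a_jz^j$, so that $\alpha=f-\bar f$. An element $x$ lies
in $D$ if and only if all exponents in $x\alpha$ are negative. The
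exponents in $x\bar f$ are bounded above, so $x\in D$ forces $xf\in L$. If
$a$ is not eventually periodic, then $f$ is irrational, and hence $D=0$.

Now let $f=P/Q$. The condition $xf\in L$ means that $x=Qy$ with $y\in L$.
In the field $\F((1/z))$ we have
\begin{equation}\label{eq:Qalpha}
Qy\alpha=y(P-Q\bar f)=yB/\bar Q .
\end{equation}
If $B=0$, it follows that $Q\in D\cap V$. Otherwise, since $\deg\bar Q=0$,
the series \eqref{eq:Qalpha} has degree $\deg y+k$. This gives the
description of $D$. For $y\ne0$, the smallest exponent in $Qy$ equals the
smallest exponent in $y$, so $D\cap V=0$.

By \eqref{eq:Qalpha}, we have
$\la Qy,x\ra=[z^0]\bigl(yB\,\overline{x/Q}\bigr)$ for all $x,y\in L$. This
yields the second formula in \eqref{eq:D}. If $Qy\in D$, then all
exponents in $yB$ are negative, so only the class of $x/Q$ modulo
$\F[[z]]$ matters. This proves \eqref{eq:pair}.
\end{proof}

From now on, $a$ is assumed to be admissible. Thus $b=0$ if and only if
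$D=0$.

\begin{lem}\label{lem:dual}
Let $X$ be a finite-dimensional subspace of $L$. Every linear functional
on $X$ that vanishes on $X\cap D$ equals $\la\,\cdot\,,v\ra$ for
infinitely many $v\in V$. Moreover, $(V\cap X^\perp)^\perp=X+D$.
\end{lem}

\begin{proof}
The image of the natural map $V\to X^*$ has annihilator $X\cap D$, and the
kernel has finite codimension in $V$. This gives the first assertion. If
$x$ is orthogonal to $V\cap X^\perp$, then the functional
$\la x,\,\cdot\,\ra$ on $V$ vanishes on the common kernel of the
functionals $\la e,\,\cdot\,\ra$, $e\in X$. It therefore equals one of
them, and $x-e\in D$. The reverse inclusion is clear.
\end{proof}

\section{Relation between two forms with the same band matrix}

Objects attached to a second admissible sequence $\tilde a$ will carry a
tilde. In this section we assume that $\tilde b=b$. Define
$\iota:D\to\tilde D$ by $\iota(Qy)=\tilde Qy$. By Lemma \ref{lem:D}, this
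bijection preserves the forms, commutes with multiplication by $z^{-1}$,
and satisfies $\tilde\pi\iota=\pi$. When $b=0$, it is the map between two
zero spaces.

\begin{thm}\label{thm:cong}
There is a linear bijection $\Phi:L\to\tilde L$ which preserves the forms,
extends $\iota$, and satisfies $\tilde\pi\Phi=\pi$. In particular,
$\Phi(V)=\tilde V$.
\end{thm}

\begin{proof}
By a \emph{matching} we mean an injective linear map
$\varphi:Y\to\tilde L$, where $D\subseteq Y\subseteq L$ and
$\dim Y/D<\infty$, which preserves the forms, extends $\iota$, and
satisfies $\tilde\pi\varphi=\pi$ on $Y$. The map $\iota$ is a matching. We
claim that every matching can be extended to any given
$x\in L\setminus Y$.

Choose $y_0\in\tilde L$ with $\tilde\pi(y_0)=\pi(x)$, and consider the
linear functional
\[
\varphi(e)\mapsto\la e,x\ra-\la\varphi(e),y_0\ra
\]
on $\varphi(Y)$. It vanishes on $\tilde D$, by \eqref{eq:pair} and the
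equality $\tilde B=B$. Apply Lemma \ref{lem:dual} to a complement of
$\tilde D$ in $\varphi(Y)$. We obtain infinitely many
$y\in y_0+\tilde V$ such that
\[
\la\varphi(e),y\ra=\la e,x\ra\qquad(e\in Y).
\]
Only finitely many of them lie in $\varphi(Y)$, because
$\tilde V\cap\tilde D=0$ and $\varphi(Y)/\tilde D$ is finite. Take one
that does not, and set $\varphi(x)=y$. Since the forms are alternating and
$\tilde\pi(y)=\pi(x)$, this defines a matching on $Y+\F x$. The claim
follows.

The inverse of a matching is a matching in the opposite direction. Hence a
matching can also be extended so that its image contains a given element
of $\tilde L$. Both spaces are countable, and alternating the two kinds of
extension produces $\Phi$.
\end{proof}

The congruence $\Phi$ need not commute with multiplication by $z$. The
discrepancy is the isometry $g=\Phi^{-1}z\,\Phi z^{-1}$ of $L$. We have
\[
\pi(gx)=z\,\tilde\pi(\Phi z^{-1}x)=z\,\pi(z^{-1}x)=\pi(x),
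\]
and $\iota$ commutes with $z^{-1}$. Therefore
\begin{equation}\label{eq:g}
gx-x\in V\quad(x\in L),\qquad gd=d\quad(d\in D).
\end{equation}
The isometries satisfying \eqref{eq:g} form a group. This group contains
the transvections
\begin{equation}\label{eq:trans}
x\mapsto x+c\la x,v\ra v\qquad(v\in V,\ c\in\F).
\end{equation}
The next lemma adapts the classical proof that transvections generate the
symplectic group.

\begin{lem}\label{lem:trans}
Let $g$ be any isometry of $L$ satisfying \eqref{eq:g}. On each
finite-dimensional subspace of $L$, it agrees with a product of
transvections of the form \eqref{eq:trans}.
\end{lem}

\begin{proof}
By induction on the dimension, it suffices to treat the following
situation. The map $g$ fixes a finite-dimensional subspace $X$ pointwise,
$x$ is a further vector, and we seek a product of transvections that fixes
$X$ pointwise and sends $x$ to $y=gx$. We may assume that $x\notin X+D$,
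since otherwise $y=x$. Then also $y\notin X+D$.

Put $W=V\cap X^\perp$. A transvection with $v\in W$ fixes $X$ pointwise.
For $e\in X$ we have $\la y,e\ra=\la gx,ge\ra=\la x,e\ra$, so $y-x\in W$.
If $\la x,y\ra\ne0$, take $v=y-x$ and $c=1/\la x,y\ra$.

Suppose that $\la x,y\ra=0$. By Lemma \ref{lem:dual}, neither $x$ nor $y$
is orthogonal to $W$. A vector space is not the union of two proper
subspaces, so some $v\in W$ is orthogonal to neither. Then
$\la x,x+v\ra\ne0$ and $\la x+v,y\ra\ne0$. As in the previous case, one
transvection along $W$ sends $x$ to $x+v$, and another sends $x+v$ to $y$.
\end{proof}

\section{Properties of the two-sided algebra $M$}

Now impose \eqref{eq:rel} on unitaries $u_i$ indexed by all
$i\in\mathbb Z$. For $x=\sum x_iz^i\in L$, let $u(x)$ be the product of
the $u_i^{x_i}$ in increasing order of $i$. The $u(x)$ form a basis of a
twisted group algebra of $L$. In it, $u(x)u(y)$ is a scalar multiple of
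$u(x+y)$, and
\begin{equation}\label{eq:comm}
u(x)u(y)=\zeta^{\la x,y\ra}u(y)u(x).
\end{equation}
Let $\tau$ be the trace with $\tau(1)=1$ and $\tau(u(x))=0$ for $x\ne0$.
Let $M$ be the von Neumann algebra generated in the associated
representation, and put $\|t\|_2=\tau(t^*t)^{1/2}$. The $u(x)$ form an
orthonormal basis for this norm. All limits in $M$ are taken in this norm.
Recall that the operator norm unit ball of $M$ is complete for it, and
that multiplication is jointly continuous on that ball.

The algebra $R=R_a$ is the subalgebra of $M$ generated by the $u(x)$ with
$x\in V$. The rule $\sigma(u(x))=u(zx)$ defines an \emph{automorphism}
$\sigma$ of $M$ whose restriction to $R$ is $\sigma_a$.

For $m\ge0$, let $C_m$ be the algebra of elements of $R$ that commute with
$\sigma^m(R)$. The \emph{commutant index} of $\sigma_a$ is the least $m$
with $C_m\ne\mathbb C$, or $\infty$ if there is none.

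\begin{lem}\label{lem:C}
If $b=0$, the commutant index is infinite. If $b$ has width $k$, it equals
$k+1$, and $C_{k+n}$ is spanned by the $u(Qy)$ with $y\in V$ and
$\deg y<n$.
\end{lem}

\begin{proof}
Expand an element of $R$ in the orthonormal basis. By \eqref{eq:comm}, it
lies in $C_m$ if and only if it involves only those $u(x)$ for which $x$
is in $V\cap(z^mV)^\perp=V\cap z^mD$. Now use Lemma \ref{lem:D}.
\end{proof}

Since $u(x)^p$ is a scalar, some scalar multiple $s$ of $u(x)$ satisfies
$s^p=1$. We call such an $s$ a \emph{normalization} of $u(x)$.

\begin{lem}\label{lem:gauss}
For each transvection $h$ of the form \eqref{eq:trans}, there is a unitary
$w\in R$ such that $wu(x)w^*$ is a scalar multiple of $u(hx)$ for all
$x\in L$.
\end{lem}

\begin{proof}
We may assume that $c\ne0$. Let $s=\sum_{j\in\F}\zeta^je_j$ be the
spectral decomposition of a normalization of $u(v)$. Writing
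$m=\la x,v\ra$, we have $u(x)e_j=e_{j-m}u(x)$ by \eqref{eq:comm}. Put
$q(j)=\zeta^{-cj^2/2}$ when $p$ is odd, and put $q(0)=1$,
$q(1)=\sqrt{-1}$ when $p=2$. In both cases
$q(j-m)/q(j)=q(-m)\zeta^{cmj}$. Thus $w=\sum_j q(j)e_j$ satisfies
$wu(x)w^*=q(-m)u(x)s^{cm}$.
\end{proof}

For trace-preserving automorphisms $\gamma$ and $\rho$ of $M$, write
$\gamma\approx\rho$ if $\rho$ is a pointwise limit of automorphisms
$\Ad(w)\gamma$ with $w$ a unitary \emph{in $R$}. This is an equivalence
relation, since each $\Ad(w)$ is an isometry for $\|\cdot\|_2$.

\begin{thm}\label{thm:approx}
Suppose that $\tilde b=b$. Then there is a trace-preserving isomorphism
$\Theta:M\to\tilde M$ such that $\Theta(R)=\tilde R$ and
$\sigma\approx\Theta^{-1}\tilde\sigma\Theta$.
\end{thm}

\begin{proof}
Let $\Phi$ be as in Theorem \ref{thm:cong}. Choose a basis $(x_i)$ of $L$.
When $b$ has width $k$, let it contain the basis $d_j=z^{-k-j}Q$, $j\ge1$,
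of $D$. Choose normalizations $s_i$ of $u(x_i)$ and $\tilde s_i$ of
$\tilde u(\Phi x_i)$. For $d_j$, use the image under $\sigma^{1-j}$ of the
normalization chosen for $d_1$, and do likewise for $\Phi d_j$.

The ordered monomials in the $s_i$, with exponents between $0$ and $p-1$,
form an orthonormal basis. Their products and adjoints are determined by
$s_i^p=1$ and the values $\la x_i,x_j\ra$. The same is true of the
$\tilde s_i$. Hence $s_i\mapsto\tilde s_i$ extends to a trace-preserving
isomorphism $\Theta$. It takes each $u(x)$ to a scalar multiple of
$\tilde u(\Phi x)$, so $\Theta(R)=\tilde R$.

Put $\beta=\Theta^{-1}\tilde\sigma\Theta\sigma^{-1}$. Then $\beta(u(x))$
is a scalar multiple of $u(gx)$, where $g=\Phi^{-1}z\,\Phi z^{-1}$. By our
choice of normalizations, $\beta$ fixes each $u(d_j)$, and hence it fixes
$u(d)$ for all $d\in D$.

Let $X$ be a finite-dimensional subspace of $L$. Lemmas \ref{lem:trans}
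and \ref{lem:gauss} give a unitary $w\in R$ and scalars $\chi(x)$ such
that
\[
w^*\beta(u(x))w=\chi(x)u(x)\qquad(x\in X).
\]
Since $\Ad(w^*)\beta$ is multiplicative, $\chi$ is a character of the
additive group $X$. It is trivial on $X\cap D$, because $w$ commutes with
$u(d)$ for $d\in D$. By Lemma \ref{lem:dual}, there is $v\in V$ with
$\chi(x)=\zeta^{\la v,x\ra}$ on $X$. Consequently $\beta$ agrees with
$\Ad(wu(v))$ on every $u(x)$ with $x\in X$. Letting $X$ increase to $L$,
we obtain $\sigma\approx\beta\sigma$.
\end{proof}

\section{Towers of projections in $R$}

Let $\cS$ be the set of trace-preserving automorphisms $\gamma$ of $M$
that satisfy $\gamma(R)\subseteq R$ and have the following property. For
each $N\ge1$, there are projections
$e_0^{(\nu)},\dots,e_{N-1}^{(\nu)}\in R$ with sum $1$, for
$\nu=1,2,\dots$, such that as $\nu\to\infty$,
\begin{equation}\label{eq:tower}
\|\gamma(e_i^{(\nu)})-e_{i+1}^{(\nu)}\|_2\to0,\qquad
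\|[e_i^{(\nu)},x]\|_2\to0\quad(x\in M).
\end{equation}
Here subscripts are read modulo $N$, and $[e,x]=ex-xe$. If $\gamma\in\cS$
and $w$ is a unitary in $R$, the same projections show that
$\Ad(w)\gamma\in\cS$.

We need two classical facts. Chevalley's theorem \cite[Ch.~I]{Se} states
that polynomials over $\F$ without constant terms have a common nonzero
root whenever the number of variables exceeds the sum of the degrees.
Rokhlin's lemma \cite{Ha} states that for an aperiodic invertible
measure-preserving map $T$ of a standard probability space, there are sets
$E$ for which $E,T^{-1}E,\dots,T^{1-N}E$ are disjoint and have total
measure arbitrarily close to $1$.

\begin{lem}\label{lem:tower}
The automorphism $\sigma$ belongs to $\cS$.
\end{lem}

\begin{proof}
Fix $N$ and $\nu$. Let $T$ be the left shift on two-sided sequences of
independent, uniformly distributed $p$-th roots of unity. By Rokhlin's
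lemma, there is a partition $E_0,\dots,E_{N-1}$ of the sequence space for
which each symmetric difference $T^{-1}E_i\,\triangle\,E_{i+1}$ has measure
less than $1/\nu$. After approximating by cylinder sets and translating,
we may assume that the $E_i$ depend only on the coordinates
$0,\dots,\ell-1$, for some $\ell$.

The conditions
\[
\la x,z^ix\ra=0,\qquad \la z^ix,z^j\ra=0
\qquad(0\le i\le\ell,\ |j|\le\nu)
\]
are finitely many homogeneous equations of degree at most $2$ in the
coefficients of a polynomial $x\in V$. Allowing $x$ to have large degree,
we obtain a nonzero solution from Chevalley's theorem. Let $s$ be a
normalization of $u(x)$, and put $s_i=\sigma^i(s)$.

The unitaries $s_0,\dots,s_\ell\in R$ commute with each other and with
every $u_j$ for which $|j|\le\nu$. Since $x,zx,\dots,z^\ell x$ are linearly
independent, every nontrivial monomial in the $s_i$ has trace zero. Thus,
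with respect to $\tau$, they are independent and uniformly distributed on
the $p$-th roots of unity. Set
\[
e_i^{(\nu)}=1_{E_i}(s_0,\dots,s_{\ell-1}).
\]
Then $\|\sigma(e_i^{(\nu)})-e_{i+1}^{(\nu)}\|_2^2<1/\nu$. The second
condition in \eqref{eq:tower} holds for every word in the $u_j$, and hence
for every element of $M$.
\end{proof}

\begin{lem}[Cf.\ \cite{Co}]\label{lem:stab}
Let $\gamma\in\cS$, let $\cF\subset M$ be finite, and let $\epsilon>0$.
There exist a finite set $\cG\subset M$ and $\delta>0$ with the following
property. If $w\in R$ is unitary and $\|[w,y]\|_2<\delta$ for all
$y\in\cG$, then some unitary $v\in R$ satisfies
\[
\|w\gamma(v)-v\|_2<\epsilon,\qquad \|[v,x]\|_2<\epsilon\quad(x\in\cF).
\]
When $\cF$ is empty, one can take $\cG$ to be empty.
\end{lem}

\begin{proof}
Choose $N$ with $2/\sqrt N<\epsilon$, and put
\[
\cG=\bigcup_{0\le i<N}\gamma^{-i}(\cF),\qquad \delta=\epsilon/N^2 .
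\]
Given $w$, let $w_0=1$ and $w_{i+1}=w\gamma(w_i)$. The unitary
$w_i=w\gamma(w)\cdots\gamma^{i-1}(w)$ lies in $R$, since only nonnegative
powers of $\gamma$ occur. For $x\in\cF$ and $i<N$, we have
$\|[w_i,x]\|_2\le i\delta$.

Consider $t=\sum_{i<N}w_ie_i^{(\nu)}\in R$. By \eqref{eq:tower}, as
$\nu\to\infty$,
\[
t^*t=1+o(1),\qquad w\gamma(t)=t+(w_N-1)e_0^{(\nu)}+o(1),\qquad
\tau(e_0^{(\nu)})\to1/N .
\]
It follows that
\[
\|w\gamma(t)-t\|_2\le2/\sqrt N+o(1),\qquad
\|[t,x]\|_2\le\epsilon/2+o(1)\quad(x\in\cF).
\]
As $R$ is a finite von Neumann algebra, we can write $t=v|t|$ with $v$ a
unitary in $R$. Then
$\|t-v\|_2=\||t|-1\|_2\le\|t^*t-1\|_2\to0$, so $v$ has the required
properties when $\nu$ is large.
\end{proof}

\begin{thm}[Cf.\ \cite{EK}]\label{thm:EK}
Let $\gamma_0,\gamma_1\in\cS$ satisfy $\gamma_0\approx\gamma_1$, and let
$\epsilon>0$. Then there exist an automorphism $\theta$ of $M$ with
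$\theta(R)=R$ and a unitary $u\in R$ with $\|u-1\|_2<\epsilon$ such that
$\theta\gamma_0\theta^{-1}=\Ad(u)\gamma_1$.
\end{thm}

\begin{proof}
Choose positive numbers $\epsilon_0,\epsilon_1,\dots$ with sum less than
$\epsilon$, and a dense sequence $x_1,x_2,\dots$ in the unit ball of $M$.
For $m\ge0$, we will construct unitaries $w_m,v_m\in R$ and set
\[
\gamma_{m+2}=\Ad(w_m)\gamma_m,\qquad \theta_m=\Ad(v_m)\theta_{m-2},
\]
where $\theta_{-2}$ and $\theta_{-1}$ are the identity. All the $\gamma_m$
then lie in $\cS$ and are equivalent under $\approx$. Put
\[
\cF_m=\{x_i,\ \theta_{m-2}(x_i):\ 1\le i\le m\},
\]
and let $\cG_m,\delta_m$ be given by Lemma \ref{lem:stab} for
$\gamma_m,\cF_m,\epsilon_m$, with $\cG_0$ empty.

At stage $m$, the maps $\gamma_{m+1}$ and $\theta_{m-1}$ are already
known, and therefore so are $\cG_{m+1}$ and $\delta_{m+1}$. Since
$\gamma_m\approx\gamma_{m+1}$, we can choose $w_m$ so that
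\begin{equation}\label{eq:close}
\|\gamma_{m+2}(x)-\gamma_{m+1}(x)\|_2
<\tfrac12\min(\delta_m,\delta_{m+1},\epsilon_m)
\end{equation}
for all $x$ in the finite set
\[
\gamma_m^{-1}(\cG_m)\cup\gamma_{m+1}^{-1}(\cG_{m+1})\cup\{x_1,\dots,x_m\}.
\]
Let $y\in\cG_m$ and $x=\gamma_m^{-1}(y)$. Applying \eqref{eq:close} at
stages $m$ and $m-1$, we find that
\[
\|[w_m,y]\|_2=\|\gamma_{m+2}(x)-\gamma_m(x)\|_2<\delta_m .
\]
Lemma \ref{lem:stab} now supplies $v_m$ such that the unitary
$c_m=w_m\gamma_m(v_m)v_m^*\in R$ satisfies
\begin{equation}\label{eq:small}
\|c_m-1\|_2<\epsilon_m,\qquad\mbox{and}\qquad
\|[v_m,x]\|_2<\epsilon_m\quad(x\in\cF_m).
\end{equation}
This completes the construction.

For $i\le m$, the second inequality in \eqref{eq:small} gives
\[
\|\theta_m(x_i)-\theta_{m-2}(x_i)\|_2<\epsilon_m,\qquad
\|\theta_m^{-1}(x_i)-\theta_{m-2}^{-1}(x_i)\|_2<\epsilon_m .
\]
Fix $r\in\{0,1\}$ and let $m\to\infty$ with $m\equiv r\pmod2$. Then
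$\theta_m$ and $\theta_m^{-1}$ converge pointwise. The limits are mutually
inverse $*$-homomorphisms of $M$, and both map $R$ into $R$. Thus
$\theta_m$ converges to an automorphism $\eta_r$ with $\eta_r(R)=R$.

Define unitaries in $R$ by $y_{-2}=y_{-1}=1$ and
$y_m=\theta_m^{-1}(c_m)y_{m-2}$. By \eqref{eq:small}, we have
$\|y_m-y_{m-2}\|_2<\epsilon_m$. Hence $y_m$ converges along
$m\equiv r\pmod 2$ to a unitary $t_r\in R$, and
$\|t_0-1\|_2+\|t_1-1\|_2<\epsilon$.

The definition of $c_m$ gives
$\gamma_{m+2}=\Ad(c_m)\Ad(v_m)\gamma_m\Ad(v_m^*)$. By induction,
\[
\gamma_{m+2}=\theta_m\Ad(y_m)\gamma_r\theta_m^{-1}
\qquad(m\equiv r \bmod 2).
\]
By \eqref{eq:close}, the even and odd terms of the sequence $(\gamma_m)$
have the same pointwise limit. Therefore
\[
\eta_0\Ad(t_0)\gamma_0\eta_0^{-1}=\eta_1\Ad(t_1)\gamma_1\eta_1^{-1},
\]
and the theorem holds with $\theta=\eta_1^{-1}\eta_0$ and
$u=\theta(t_0)^*t_1$.
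\end{proof}

\section{Determination of the cocycle conjugacy classes}

We can now prove the classification. The implication from (A) to (B) below
follows the method of \cite{BY2}.

\begin{thm}\label{thm:main}
Let $a$ and $\tilde a$ be admissible sequences in $\F$, and let $b=b(a)$
and $\tilde b=b(\tilde a)$. The following are equivalent:

(A) The shifts $\sigma_a$ and $\sigma_{\tilde a}$ are cocycle conjugate.

(B) $\tilde b=c^2b$ for some nonzero $c\in\F$.

(C) For every $\epsilon>0$, equation \eqref{eq:cc} has a solution with
$\|u-1\|_2<\epsilon$.
\end{thm}

\begin{proof}
Assume (B). The unitaries $u_i^c$ generate $R_a$ and satisfy
\eqref{eq:rel} for the sequence $c^2a$, and their nonscalar words have
trace zero. Hence $\sigma_a$ is conjugate to $\sigma_{c^2a}$. Since
$b(c^2a)=c^2b$, we may assume that $\tilde b=b$.

Let $\Theta$ be as in Theorem \ref{thm:approx}, and put
$\rho=\Theta^{-1}\tilde\sigma\Theta$. Then $\sigma\approx\rho$. Lemma
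\ref{lem:tower}, applied to $a$ and to $\tilde a$, shows that $\sigma$ and
$\rho$ lie in $\cS$. Theorem \ref{thm:EK} gives $\theta$ and $u$ with
$\theta\sigma\theta^{-1}=\Ad(u)\rho$. The map $\Theta\theta$ carries $R$
onto $\tilde R$, and
\[
(\Theta\theta)\,\sigma\,(\Theta\theta)^{-1}=\Ad(\Theta(u))\,\tilde\sigma .
\]
Restricting to $\tilde R$, we obtain (C). Clearly (C) implies (A).

Finally assume (A), and let $\theta$ and $u$ satisfy \eqref{eq:cc}. Put
\[
w_m=u\tilde\sigma(u)\cdots\tilde\sigma^{m-1}(u),\qquad
\psi_m=\Ad(w_m^*)\theta .
\]
Then $\psi_m\sigma^m=\tilde\sigma^m\theta$ on $R$, so $\psi_m$ maps $C_m$
onto $\tilde C_m$. The two commutant indices are therefore equal. By Lemma
\ref{lem:C}, either $b=\tilde b=0$ and we are done, or $b$ and $\tilde b$
have the same width $k$.

The identities $w_{m+1}=w_m\tilde\sigma^m(u)=u\tilde\sigma(w_m)$ show that
$\psi_{m+1}=\psi_m$ on $C_m$ and that $\psi_{m+1}\sigma=\tilde\sigma\psi_m$.
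Thus the $\psi_m$ combine to give an isomorphism
$\psi:\bigcup C_m\to\bigcup\tilde C_m$ with $\psi\sigma=\tilde\sigma\psi$.
Let $s=u(Q)\in C_{k+1}$. By Lemma \ref{lem:C}, we can write
\[
\psi(s)=\sum_{d\in\F}\lambda_d\,\tilde u(d\tilde Q),
\qquad\lambda_d\in\mathbb C .
\]
For $j\ge1$, equation \eqref{eq:D} gives
$s\,\sigma^j(s)=\zeta^{b_j}\sigma^j(s)\,s$. Applying $\psi$, we obtain
\[
\sum_{d,e\in\F}\lambda_d\lambda_e\bigl(1-\zeta^{\,b_j-de\tilde b_j}\bigr)\,
\tilde u(d\tilde Q)\,\tilde u(ez^j\tilde Q)=0 .
\]
The $p^2$ products of unitaries in this sum are linearly independent.
Choose $d$ with $\lambda_d\ne0$, and consider the term $e=d$. It shows that
$b_j=d^2\tilde b_j$ for all $j$. As $b\ne0$, we have $d\ne0$, and (B)
holds with $c=1/d$.
\end{proof}

The proof uses that $p$ is prime, and we make no claim for composite
moduli.

\section{Applications of the classification}

\begin{thm}\label{thm:infinite}
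For each prime $p$, all Powers shifts of infinite commutant index are
cocycle conjugate. These are the shifts $\sigma_a$ for which $a$ is not
eventually periodic.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:D} and \ref{lem:C}, both conditions on the admissible
sequence $a$ say that $b=0$. Apply Theorem \ref{thm:main}.
\end{proof}

\begin{thm}
Every Powers shift of commutant index $k+1$ is cocycle conjugate to the
shift of a band sequence of width $k$, which is unique up to a nonzero
square factor. The number of classes of commutant index $k+1$ is $2^{k-1}$
when $p=2$, and $2p^{k-1}$ when $p$ is odd. In particular, there are only
countably many classes in all.
\end{thm}

\begin{proof}
A band sequence has $Q=1$, so it is admissible and is its own invariant.
Thus $\sigma_a$ is cocycle conjugate to $\sigma_b$, and uniqueness follows
from Theorem \ref{thm:main}. There are $(p-1)p^{k-1}$ band sequences of
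width $k$, and the nonzero squares act freely on them. The last assertion
now follows from Theorem \ref{thm:infinite}.
\end{proof}

The case $p=2$, $k=1$ is the theorem of Price \cite{Pr2}.

For an example, take $P=z^k$ and $Q=1+z+\dots+z^{k-1}$. Then
$P\bar Q=z+\dots+z^k$, so $b$ consists of $k$ ones. The corresponding
shift is therefore cocycle conjugate to the shift defined by the band
matrices of \cite{EGV}.

For a second example, take the payoff matrices considered in \cite{EGV},
reduced modulo $p$. Here $a$ consists of $k$ ones followed by the constant
$-x$. For $x\ne0$, we have $P=z-(1+x)z^{k+1}$ and $Q=1-z$, so that
\[
B=(z-z^{-1})+(1+x)(z^k-z^{-k})-(1+x)(z^{k+1}-z^{-k-1}).
\]
Thus each of these shifts is cocycle conjugate to one whose matrix has at
most three nonzero superdiagonals. Distinct pairs $(k,x)$ with $k\ge2$ and
$x\notin\{0,-1\}$ give distinct classes.

\section{Relation between cocycle conjugacy and nullities}

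Two nullity sequences are attached to a shift, that of the matrices
$A_n(a)$ and that of the band matrices $A_n(b)$. The second is an
invariant of the class, and it has a direct meaning. If $b$ has width $k$
and $A_n(b)$ has nullity $\nu$, then \eqref{eq:D}, \eqref{eq:comm} and
Lemma \ref{lem:C} show that the center of $C_{k+n}$ has dimension $p^\nu$.
This invariant is not complete in general. Indeed, for odd $p$,
multiplying $b$ by a nonsquare changes the class and leaves every nullity
unchanged.

\begin{thm}
Suppose that $b$ consists of $k$ ones followed by zeros. Then for every
prime $p$ and every $n>k$, the center of $C_{k+n}$ has dimension
$p^{N(n,k)}$.
\end{thm}

\begin{proof}
We must show that the nullity of $A_n(b)$ is the same over every field.
Pad a vector of length $n$ with $k$ zeros at each end. It is a null vector
exactly when the padded vector satisfies the linear recurrence with
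characteristic polynomial
\[
(z^k-1)(z^{k+1}-1)/(z-1).
\]
Over every field, this polynomial is the least common multiple of $z^k-1$
and $z^{k+1}-1$. The solutions of the recurrence are therefore the
differences $f-h$, where $f$ has period $k$ and $h$ has period $k+1$. The
pair $(f,h)$ is unique up to adding a common constant.

Form a bipartite graph on the residues modulo $k$ and modulo $k+1$ by
joining $i\bmod k$ to $i\bmod(k+1)$ for each of the $2k$ padded positions
$i$. The difference $f-h$ vanishes at these positions if and only if
$(f,h)$ is constant on each component of the graph. So the nullity is one
less than the number of components, whatever the field.
\end{proof}

By \cite[Theorem 8.1]{EGV}, the density of the $n$ with $N(n,k)=0$ tends
to $3/\pi^2$ as $k\to\infty$. For the shifts in the preceding theorem,
this is the density of the $n$ for which $C_{k+n}$ is a factor.

Our last theorem shows that the nullities of $A_n(a)$ are far from being
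invariants, even if one disregards finitely many terms and translations
of $n$.

\begin{thm}
For every prime $p$, there are cocycle conjugate shifts $\sigma_a$ and
$\sigma_{\tilde a}$ such that $A_n(a)$ is nonsingular for all even $n$,
while the nullities of $A_n(\tilde a)$ are unbounded.
\end{thm}

\begin{proof}
By Theorem \ref{thm:infinite}, it suffices to find sequences with these
properties that are not eventually periodic.

Let $a_1=1$, and let $a_2,a_4,\dots$ be any sequence that is not
eventually periodic. For even $n$, the Pfaffian of $A_{n+2}(a)$ is an
affine function of the corner entry $a_{n+1}$. Up to sign, its slope is
the Pfaffian of $A_n(a)$. Hence $a_3,a_5,\dots$ can be chosen in turn so
that all these Pfaffians are nonzero.

To construct $\tilde a$, start with $\tilde a_1=1$, and suppose that
$\tilde a_1,\dots,\tilde a_k$ have been chosen with $\tilde a_k=1$. Over
the finite field $\F$, the solutions of the recurrence
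\[
\sum_{j=1}^k\tilde a_j(v_{i+j}-v_{i-j})=0\qquad(i\in\mathbb Z)
\]
have a common period $T$, which we may take larger than $2k$. The
solutions that vanish at $1-k,\dots,0$ form a space of dimension $k$, and
they also vanish at $T-k+1,\dots,T$. Put $\tilde a_j=0$ for $k<j<T$ and
$\tilde a_T=1$. Then $A_{T-k}(\tilde a)$ has nullity at least $k$. Repeat
the construction with $T$ in place of $k$. The resulting sequence has
infinitely many ones separated by unbounded gaps, so it is not eventually
periodic.
\end{proof}

\end{document}
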